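\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the degree condition for Ramsey goodness of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arag\~ao, Marciano and Mendon\c{c}a proved that if a graph has $n \geq (r-1)(t-1)+1$ vertices and minimum degree at least $n-\ceil{t/2}$, then every red-blue colouring of its edges has a red $K_r$ or a blue $P_t$. Their argument rests on Haxell's theorem on independent transversals. We give a proof from first principles which takes about a page and quotes no other result. We also give a short self-contained proof of their sharper bound for $r=3$, and observe that their conjecture for general $r$ follows from a recent theorem of Hou and Wang.
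\end{abstract}

\maketitle

\section{Introduction}

Given graphs $G$, $F$ and $H$, the notation $G \to (F,H)$ means that the edges of $G$ cannot be coloured red and blue without creating a red $F$ or a blue $H$. Let $P_t$ be the path on $t$ vertices. By a theorem of Chv\'atal~\cite{Chv}, the smallest $n$ with $K_n \to (K_r,P_t)$ is $(r-1)(t-1)+1$. In the terminology of Burr and Erd\H{o}s~\cite{BE}, paths are $r$-good.

Schelp~\cite{Sch} asked when the complete graph in a Ramsey theorem can be replaced by any graph of the same order and large minimum degree. For a clique and a path, the exact answer was found by Arag\~ao, Marciano and Mendon\c{c}a~\cite{AMM}.

\begin{theorem}[\cite{AMM}]\label{thm:main}
Let $r,t \in \N$. Every graph $G$ on $n \geq (r-1)(t-1)+1$ vertices with
\[\delta(G) \geq n-\ceil{\frac{t}{2}}\]
satisfies $G \to (K_r,P_t)$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. The only earlier proof that we know is the one in~\cite{AMM}. It decomposes the blue graph into hamiltonian components, derives a defect version of Haxell's theorem~\cite{Hax95,Hax01} by adding auxiliary cliques, and then checks a domination condition for every set of components. Our proof needs neither Haxell's theorem nor any of these three steps. It uses one path rotation and one short induction on the number of edges, both written out in full.

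For triangles the same authors determined the best degree condition for every $n$, with the help of a theorem of Bollob\'as, Erd\H{o}s and Straus~\cite{BES}. We prove this result from first principles as well.

\begin{theorem}[\cite{AMM}]\label{thm:triangle}
Let $k,t \in \N$ and $2(t-1)k<n\leq 2(t-1)(k+1)$. Every graph $G$ on $n$ vertices with
\[\delta(G) \geq \floor{\frac{n}{2}}+\floor{\frac{1}{k+1}\ceil{\frac{n}{2}}}\]
satisfies $G \to (K_3,P_t)$.
\end{theorem}

The following extension to all cliques is Conjecture~1.3 of~\cite{AMM}. After partial results by Luo and Peng~\cite{LP}, it was proved for $k \geq t-3$ by You~\cite{You}. At the end of the note we deduce it in full from Theorem~\ref{thm:main}, Brooks' theorem and a recent preprint of Hou and Wang~\cite{HW}. The last two results are used nowhere else.

\begin{corollary}\label{cor:conj}
Let $k,r,t \in \N$ with $r\geq 2$, and let $(r-1)(t-1)k<n\leq (r-1)(t-1)(k+1)$. Every graph $G$ on $n$ vertices with
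\[\delta(G) \geq n-\ceil{\frac{k}{k+1}\ceil{\frac{n}{r-1}}}\]
satisfies $G \to (K_r,P_t)$.
\end{corollary}

\subsection{Overview of the proof}

Consider a colouring with no blue $P_t$. If some blue component has at least $t$ vertices, then an end of its longest path has small blue degree, and we apply induction inside the red neighbourhood of that vertex. This is the opening reduction of~\cite{AMM} in a shorter form.

If all blue components have fewer than $t$ vertices, we look for a clique of $G$ whose vertices lie in distinct components. Given such a clique, we put all the components that it misses into a single part, and Lemma~\ref{lem:extend} produces a larger clique. The point is that the size of this one part is unrestricted. It can therefore absorb other parts during an induction, and only the total number of vertices has to be bounded from below. This is why dominating sets and a defect theorem are not needed.

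The operation used in that induction is not new. One takes a critical edge, deletes the neighbourhoods of its ends and merges their parts. Rabern~\cite{Rab} used it to prove a form of Haxell's domination theorem, building on work of Haxell and Szab\'o~\cite{HS} and Haxell~\cite{Hax11}. Starting from a transversal of all parts but one is also standard (see, for example, King~\cite{King}). Our contribution is to combine these in a counting statement which supports its own induction and applies directly to the Ramsey problem.

Section~\ref{sec:examples} contains two examples, which are not needed for the proofs. The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:transversal} and~\ref{sec:main}. Sections~\ref{sec:triangle} and~\ref{sec:conj} deal with Theorem~\ref{thm:triangle} and Corollary~\ref{cor:conj}.

\section{Constructions}\label{sec:examples}

We first recall from~\cite{AMM} why Theorem~\ref{thm:main} is sharp.

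\begin{example}
Let $r,t \geq 2$. Split $n=(r-1)(t-1)+1$ vertices into $r-2$ groups of size $t-1$ and one of size $t$, and join vertices of different groups in red. Make each small group a blue clique, and cover the large group by two disjoint blue cliques of sizes $\floor{t/2}$ and $\ceil{t/2}$. This graph has minimum degree $n-\ceil{t/2}-1$, no red $K_r$ and no blue $P_t$.
\end{example}

The next example explains why the proof has two ingredients.

\begin{example}
For $r=2$ and $n=t$, Theorem~\ref{thm:main} is Dirac's theorem for hamiltonian paths. Now let $H$ be a graph of maximum degree $\Delta\geq 1$ whose vertices are split into $r$ parts of size $2\Delta$. Let $G$ be its complement, coloured blue inside the parts and red between them. Theorem~\ref{thm:main} with $t=2\Delta+1$ gives a red $K_r$, that is, an independent set of $H$ meeting every part. So Theorem~\ref{thm:main} also contains the maximum degree form of Haxell's theorem~\cite{Hax01}.
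\end{example}

\section{Transversal Independent Sets}\label{sec:transversal}

An \emph{independent transversal} of disjoint vertex sets $A_1,\ldots,A_m$ in a graph is an independent set consisting of one vertex from each $A_i$. When $m=0$, this is the empty set.

\begin{lemma}\label{lem:extend}
Let $m,s \geq 0$ be integers, and let $H$ be a graph with more than $ms$ vertices and $\Delta(H) \leq s/2$. Let $V(H)$ be the disjoint union of $A_0,A_1,\ldots,A_m$, where $|A_i| \leq s$ for $1 \leq i \leq m$. If $A_1,\ldots,A_m$ have an independent transversal, then so do $A_0,A_1,\ldots,A_m$.
\end{lemma}

\begin{proof}
We use induction on the number of edges of $H$, for all $m$ at once. As $H$ has more than $ms$ vertices, there is a vertex $u \in A_0$. If $u$ is isolated, add it to the given transversal. Otherwise let $uv$ be an edge. By induction, $A_0,\ldots,A_m$ have an independent transversal $I$ in $H-uv$, and we are done unless $u,v \in I$. In that case $v \notin A_0$, so we may assume that $m \geq 1$ and $v \in A_m$.

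Delete the set $X=N_H(u)\cup N_H(v)$, and merge the parts of $u$ and $v$ by putting
\[A_0'=(A_0\cup A_m)\setminus X \qquad\text{and}\qquad A_i'=A_i\setminus X \quad (1 \leq i \leq m-1).\]
Since $u,v\in X$ and $|X| \leq s$, the graph $H-X$ has fewer edges than $H$ and more than $(m-1)s$ vertices. The only edge of $H$ inside $I$ is $uv$, so $I\setminus\{u,v\}$ avoids $X$ and is an independent transversal of $A_1',\ldots,A_{m-1}'$. By induction, $A_0',\ldots,A_{m-1}'$ have an independent transversal $J$.

The set $J$ contains no neighbour of $u$ or $v$, and has exactly one vertex in $A_0\cup A_m$. If this vertex is in $A_0$, then $J \cup \{v\}$ is the required transversal. If it is in $A_m$, take $J\cup\{u\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

All that we need about paths is the following classical fact, which goes back to Dirac~\cite{Dir} and to Erd\H{o}s and Gallai~\cite{EG}. We include the usual proof.

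\begin{lemma}\label{lem:path}
A connected $P_t$-free graph with at least $t$ vertices has a vertex of degree less than $(t-1)/2$.
\end{lemma}

\begin{proof}
Let $v_1\ldots v_\ell$ be a longest path. Then $\ell \leq t-1$, and the path contains all neighbours of $v_1$ and $v_\ell$. If $d(v_1)+d(v_\ell) \geq \ell$, then by the pigeonhole principle $v_1v_{i+1}$ and $v_iv_\ell$ are both edges for some $1 \leq i \leq \ell-1$. By connectivity, some edge joins the cycle $v_1\ldots v_iv_\ell\ldots v_{i+1}v_1$ to a vertex outside it, which gives a longer path. Hence $d(v_1)+d(v_\ell)<\ell\leq t-1$.
\end{proof}

For a red-blue coloured graph $G$, we write $R$, $B$ and $W$ for the graphs on $V(G)$ formed by the red edges, the blue edges and the non-edges, respectively. A \emph{blue component} is a component of $B$, possibly a single vertex.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=t-1$. The hypotheses say that
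\[n>(r-1)s \qquad\text{and}\qquad \Delta(W) \leq s/2,\]
and the second of these passes to induced subgraphs. Fix a colouring with no blue $P_t$. We find a red $K_r$ by induction on $r$, the case $r=1$ being trivial.

Suppose that some blue component has more than $s$ vertices. By Lemma~\ref{lem:path}, some vertex $u$ has $d_B(u)<s/2$. Then $d_B(u)+d_W(u) \leq s-1$, and so $d_R(u) \geq n-s>(r-2)s$. By induction $N_R(u)$ contains a red $K_{r-1}$, to which we add $u$.

Now suppose that all blue components have at most $s$ vertices. Choose as many of them as possible, say $A_1,\ldots,A_m$, having an independent transversal in $W$. This transversal is a red $K_m$. If $m<r$, then $n>ms$, so Lemma~\ref{lem:extend} applies to $W$ with $A_0$ the union of all other blue components. It gives an independent transversal of $m+1$ blue components, contrary to the choice of $m$. Thus $m \geq r$.
\end{proof}

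\section{Proof of Theorem~\ref{thm:triangle}}\label{sec:triangle}

We begin with two consequences of Lemma~\ref{lem:path}, versions of which also appear in~\cite{AMM}.

\begin{lemma}\label{lem:sizes}
Let $k,t,x \in \N$ with $t \geq 2$ and $x>k(t-1)$, and put $q=\floor{x/(k+1)}$. Let $G$ be a red-blue coloured graph with no blue $P_t$ and with $\Delta(W) \leq x-1-q$.
\begin{enumerate}
\item[(a)] If $\delta(B) \geq q$, then every blue component has between $q+1$ and $t-1$ vertices.
\item[(b)] Every set of $x$ vertices spans a red edge.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $2x \geq 2k(t-1)+2=(k+1)t+(k-1)(t-2)$, so $q \geq \floor{t/2} \geq (t-1)/2$. The upper bound in (a) now follows from Lemma~\ref{lem:path}, and the lower bound is immediate.

If $x$ vertices span no red edge, then (a) applies to the graph that they induce. As $x>k(t-1)$, this graph has at least $k+1$ blue components. It therefore has at least $(k+1)(q+1)>x$ vertices, which is absurd.
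\end{proof}

In place of the theorem of Bollob\'as, Erd\H{o}s and Straus, we count the neighbours of a pentagon, an idea from Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}. The weights below play the role of the blow-up in~\cite{AMM}.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Put $x=\ceil{n/2}$ and $q=\floor{x/(k+1)}$. The hypotheses give $t \geq 2$, $x>k(t-1)$ and
\begin{equation}\label{eq:white}
\Delta(W) \leq x-1-q<k(q+1).
\end{equation}
If $k=1$, then $n>2(x-1)$ and $\Delta(W) \leq (x-1)/2$, so $G \to (K_3,P_x)$ by Theorem~\ref{thm:main}. This suffices because $x \geq t$.

Let $k \geq 2$, and suppose that some colouring has no red triangle and no blue $P_t$. Red neighbourhoods span no red edge, so $\Delta(R) \leq x-1$ by Lemma~\ref{lem:sizes}(b). Hence $\delta(B) \geq \floor{n/2}+q-(x-1) \geq q$, and Lemma~\ref{lem:sizes}(a) applies. In particular, the number $m$ of blue components is at least $n/(t-1)$, so $m \geq 2k+1$.

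Give each vertex of a blue component $A$ the weight $1/|A| \leq 1/(q+1)$, so that the total weight is $m$. Let $\Gamma(v)$ be the set of red neighbours of $v$ outside its own blue component. By~\eqref{eq:white}, this set has weight greater than $m-1-k$. It therefore meets at least $m-k>m/2$ blue components.

Take a red edge $uv$. Some blue component $A$ contains a vertex $a \in \Gamma(u)$ and a vertex $b \in \Gamma(v)$. The sets $\Gamma(a)$ and $\Gamma(b)$ lie in $V(G)\setminus A$, which has weight $m-1 \leq 2(m-1-k)$, so they share a vertex $c$. Thus $uacbvu$ is a closed red walk of length five. The weights of $\Gamma(u),\Gamma(a),\Gamma(c),\Gamma(b),\Gamma(v)$ sum to more than $5(m-1-k)$, which is at least $2m$ because $3m \geq 6k+3 \geq 5k+5$. So some vertex lies in three of these five sets. It is joined in red to two consecutive vertices of the walk, giving a red triangle, a contradiction.
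\end{proof}

\section{Proof of Corollary~\ref{cor:conj}}\label{sec:conj}

Here we quote two results. Brooks' theorem~\cite{Bro} says that if $D \geq 3$ is an integer and a graph $F$ has $\Delta(F) \leq D$ and $\omega(F) \leq D$, then $\chi(F) \leq D$. Hou and Wang~\cite{HW} proved that every non-empty graph $F$ satisfies
\begin{equation}\label{eq:HW}
\alpha(F) \geq \frac{v(F)}{\max\big\{\omega(F),\, 5(\Delta(F)+1)/6\big\}}.
\end{equation}
We follow You~\cite{You}, who applied Brooks' theorem to $B \cup W$, and show that~\eqref{eq:HW} covers the remaining cases with $k \geq 2$.

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Put $x=\ceil{n/(r-1)}$ and $q=\floor{x/(k+1)}$. Then $t \geq 2$, $x>k(t-1)$,
\begin{equation}\label{eq:hyp}
n>(r-1)(x-1) \qquad\text{and}\qquad \Delta(W) \leq x-1-q.
\end{equation}
For $k=1$ we again apply Theorem~\ref{thm:main} with $x$ in place of $t$. For $k \geq 2$ we keep $k$, $t$ and $x$ fixed, and show by induction on $r$ that~\eqref{eq:hyp} forces a red $K_r$ in every colouring with no blue $P_t$. The case $r=1$ is trivial.

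If some vertex $u$ has $d_B(u)<q$, then $d_R(u) \geq n-(x-1)$, and we apply induction in $N_R(u)$. Otherwise, Lemma~\ref{lem:sizes} shows that $p=(t-1)-(q+1)$ is non-negative and that $F=B\cup W$ satisfies
\[\omega(F) \leq x-1 \qquad\text{and}\qquad \Delta(F) \leq (t-2)+(x-1-q)=x-1+p.\]
From $k(t-1) \leq x-1$ and $(k+1)(q+1) \geq x+1$ we obtain
\[k(k+1)p \leq (k+1)(x-1)-k(x+1)=x-2k-1,\]
and so $x \geq 6p+5$. If $p=0$, then $\chi(F) \leq x-1$ by Brooks' theorem. If $p \geq 1$, then $5(x+p)/6 \leq x-1$, and we use~\eqref{eq:HW}. In both cases $\alpha(F) \geq n/(x-1)>r-1$, and an independent set in $F$ is a red clique.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AES}
B.~Andr\'asfai, P.~Erd\H{o}s and V.~T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} \textbf{8} (1974), 205--218.

\bibitem{AMM}
L.~Arag\~ao, J.~P. Marciano and W.~Mendon\c{c}a, Degree conditions for Ramsey goodness of paths, \emph{European J. Combin.} \textbf{124} (2025), 104082; arXiv:2403.13742.

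\bibitem{BES}
B.~Bollob\'as, P.~Erd\H{o}s and E.~G. Straus, Complete subgraphs of chromatic graphs and hypergraphs, \emph{Utilitas Math.} \textbf{6} (1974), 343--347.

\bibitem{Bro}
R.~L. Brooks, On colouring the nodes of a network, \emph{Proc. Cambridge Philos. Soc.} \textbf{37} (1941), 194--197.

\bibitem{BE}
S.~A. Burr and P.~Erd\H{o}s, Generalizations of a Ramsey-theoretic result of Chv\'atal, \emph{J. Graph Theory} \textbf{7} (1983), 39--51.

\bibitem{Chv}
V.~Chv\'atal, Tree-complete graph Ramsey numbers, \emph{J. Graph Theory} \textbf{1} (1977), 93.

\bibitem{Dir}
G.~A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) \textbf{2} (1952), 69--81.

\bibitem{EG}
P.~Erd\H{o}s and T.~Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{10} (1959), 337--356.

\bibitem{Hax95}
P.~E. Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} \textbf{11} (1995), 245--248.

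\bibitem{Hax01}
P.~E. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} \textbf{10} (2001), 345--347.

\bibitem{Hax11}
P.~E. Haxell, On forming committees, \emph{Amer. Math. Monthly} \textbf{118} (2011), 777--788.

\bibitem{HS}
P.~E. Haxell and T.~Szab\'o, Odd independent transversals are odd, \emph{Combin. Probab. Comput.} \textbf{15} (2006), 193--211.

\bibitem{HW}
X.~Hou and X.~Wang, Independence number, clique number, and maximum degree, preprint (2026), arXiv:2611.27126.

\bibitem{King}
A.~D. King, Hitting all maximum cliques with a stable set using lopsided independent transversals, \emph{J. Graph Theory} \textbf{67} (2011), 300--305.

\bibitem{LP}
Z.~Luo and Y.~Peng, A note on degree conditions for Ramsey goodness of trees, preprint (2025), arXiv:2512.04402.

\bibitem{Rab}
L.~Rabern, Coloring graphs with dense neighborhoods, \emph{J. Graph Theory} \textbf{76} (2014), 323--340; arXiv:1209.3646.

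\bibitem{Sch}
R.~H. Schelp, Some Ramsey--Tur\'an type problems and related questions, \emph{Discrete Math.} \textbf{312} (2012), 2158--2161.

\bibitem{You}
C.~You, Towards a conjecture on degree conditions for Ramsey goodness of paths, preprint (2026), arXiv:2604.23131.

\end{thebibliography}

\end{document}
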